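# A short proof of the ranking function theorem for vector addition systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zuleger (2017) proved that a strongly connected vector addition system with states has either a non-negative cycle or an affine lexicographic ranking function whose order $k$ is at most the dimension. One of the two can be found in polynomial time. In the second case the worst-case running time is $\Omega(N^k)$, and it is $\Theta(N^k)$ for conservative systems. We derive the non-termination witness, the bound on $k$ and the lower bound from a single lemma, whose proof is one Euler tour.

## 1. The theorem

A *vector addition system with states* (VASS) of dimension $d\ge1$ consists of a finite set $Q$ of locations and a finite set $T\subseteq Q\times\mathbb Z^d\times Q$ of transitions. We exclude the trivial case $T=\emptyset$. A *configuration* is a pair $(p,x)\in Q\times\mathbb N^d$. A transition $t=(p,u_t,p')$ gives a *step* from $(p,x)$ to $(p',x+u_t)$ whenever $x+u_t\ge0$. A *run* is a sequence of consecutive steps. The VASS *terminates* if it has no infinite run.

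Vectors are compared componentwise, $\|\cdot\|$ is the maximum norm, and $\mathbf 1$ is the all-ones vector. Let $L(N)$ be the supremum of the lengths of runs that start with $\|x\|\le N$. The VASS is *linearly bounded* if all counters on such runs are $O(N)$. It is *conservative* if $\mathbf 1\cdot u_t=0$ for all $t$. A conservative VASS is linearly bounded, since its counters never exceed $dN$.

A *cycle* is a non-empty closed walk in the graph $(Q,T)$, not necessarily simple. Its *effect* is the sum of the vectors $u_t$ along it. Let $g\le d$ be the dimension of the space spanned by the effects of cycles. A cycle with effect $\ge0$ can be repeated forever from sufficiently large counters, so it witnesses non-termination.

An *affine ranking function of order $k$* is a map $R:Q\times\mathbb N^d\to\mathbb N^k$ that is affine in $x$ for each location and strictly decreases in the lexicographic order at every step. It witnesses termination.

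**Theorem 1.** *Given a strongly connected VASS, one can compute in polynomial time, with at most $d$ rounds of linear programming, either*

* *the transition counts of a cycle with effect $\ge 0$, or*
* *an affine ranking function of some order $k\le g\le d$.*

*In the second case:*

1. *$L(N)=\Omega(N^k)$.*
2. *If the VASS is linearly bounded, in particular if it is conservative, then $L(N)=\Theta(N^k)$.*
3. *No affine ranking function has order less than $k$.*

As in [1], a round solves one linear program for each member of a family of disjoint sub-VASSs. Together these form a single program with $O(d|T|)$ non-zero coefficients.

## 2. Previous work and what is new

**Known results.** Theorem 1 is due to Zuleger [1, Theorems 1–5 and Corollary 2], who proves items 2 and 3 for conservative VASSs. Brázdil et al. [2, 3] prove the tight bound for the linearly bounded case. Minimality results like item 3 are known for related ranking algorithms [4]. Leroux [5] and Zuleger [6] later treated all VASSs of polynomial complexity, a more general problem that we do not address.

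The underlying decomposition by linear programming goes back to Karp, Miller and Winograd [7] and to Kosaraju and Sullivan [8]. For uniform recurrence equations, Darte and Vivien [9] related its dual to multi-dimensional schedules and its depth to longest paths.

**Known proofs.** After setting up the decomposition, the proof in [1] uses three separate arguments.

* *Non-termination.* A witness is extracted when the decomposition stops making progress.
* *Depth.* A hyperplane argument with the dual solutions shows that the cone of cycle effects loses a dimension at every level.
* *Lower bound.* Long runs are built from long runs of a subsystem, by induction on the depth. Undoing the effect of the inner run takes two applications of Papadimitriou's bounds for integer programs.

The proof in [3] has the same outline. The most direct lower-bound construction known to me is that of [6], specialised to this setting. It nests powers of explicit cycles and controls the counters by induction over the layers. (I summarise the constructions of [3, 6, 9] from memory.)

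**What is new.** The contribution is the proof. Lemma 3 below replaces all three arguments. It says that if $v_1,\dots,v_k$ are the cycle effects along a branch of the decomposition, then every lexicographically positive integer combination of them is bounded above by the effect of a short cycle.

* A linear dependence among the $v_j$ therefore gives a non-negative cycle. This yields the witness and the bound $k\le g$ together, without a progress test or a dimension-drop lemma.
* The VASS can pass through the grid of points $\sum_j a_jv_j$ in lexicographic order, like an odometer. This yields the lower bound without induction on the depth, nested runs or integer programming bounds. The same grid gives item 3.

The decomposition, the shape of the ranking function, and the idea of undoing a cycle with the rest of a non-negative multi-cycle come from [1, 6, 7, 8]. Lemma 2 is a case of Tucker's theorem [10]; we include its proof.

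## 3. Two textbook facts

For a non-negative vector $\mu$ indexed by $T$, put $|\mu|=\sum_t\mu(t)$ and $\Delta(\mu)=\sum_t\mu(t)u_t$. Call $\mu$ *balanced* if inflow equals outflow at every location. A *circulation* is a balanced $\mu\in\mathbb N^T$. It *visits* the endpoints of the transitions in its support. It is *connected* if its support is non-empty and connected as an undirected graph.

**Euler's theorem.** If a connected circulation $w$ visits $q$, then some cycle from $q$ to $q$ uses each transition $t$ exactly $w(t)$ times. This cycle has length $|w|$ and effect $\Delta(w)$.

**Farkas' lemma** [11, §7.3]. For a rational matrix $A$ and a rational vector $b$, either $A\xi\ge b$ for some rational $\xi\ge0$, or $A^{\top}y\le0$ and $y\cdot b>0$ for some rational $y\ge0$.

For the running time we also use that linear programming and Gaussian elimination take polynomial time [11].

## 4. Proof of Theorem 1

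### The tree

**Lemma 2.** *For every non-empty $S\subseteq T$ there are*

* *a circulation $\mu$ supported in $S$, with $\Delta(\mu)\ge0$, and*
* *a function $f(p,x)=r\cdot x+z(p)$, with $r\in\mathbb N^d$ and $z\in\mathbb N^Q$,*

*such that a step by $t\in S$ never increases $f$, and strictly decreases $f$ if $\mu(t)=0$.*

*Proof.* Let $A$ have the column $A_t=(u_t,\ e_{p'}-e_p)\in\mathbb Z^d\times\mathbb Z^Q$ for each $t=(p,u_t,p')\in S$, where $e$ denotes a unit vector. With $y=(r,z)$, a step by $t$ changes $f$ by $y\cdot A_t$. The $Q$-coordinates of $A\mu$ are the net inflows, and they sum to zero. So $A\mu\ge0$ says exactly that $\mu$ is balanced and $\Delta(\mu)\ge0$. It therefore suffices to find an integer solution of

$$\mu\ge0,\qquad y\ge0,\qquad A\mu\ge0,\qquad A^{\top}y\le0,\qquad \mu-A^{\top}y\ge\mathbf 1. \tag{1}$$

For each $t\in S$, apply Farkas' lemma with $b=-A_t$. Take $(\mu,y)=(\xi+e_t,0)$ in the first alternative and $(0,y)$ in the second. This pair satisfies the first four constraints, and $\mu-A^\top y$ is non-negative with a positive $t$-coordinate. Add the pairs over all $t\in S$ and clear denominators. ∎

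We build a tree whose nodes are connected circulations.

> The root, on level 1, is the vector of transition counts of a cycle that uses every transition.
>
> For each node $c$ on a level $\le d$, apply Lemma 2 to the support of $c$, obtaining $\mu_c$ and $f_c$. The children of $c$ are the restrictions of $\mu_c$ to the connected components of its support. There are none if $\mu_c=0$.
>
> Nodes on level $d+1$ are not expanded.

The support of a child lies in that of its parent, and siblings visit disjoint sets of locations. Hence the nodes that visit a given location form a path from the root. So do the nodes whose support contains a given transition.

### The key lemma

Let $c_1,\dots,c_k$ be a path from the root, with supports $S_1\supseteq\dots\supseteq S_k$ and effects $v_j=\Delta(c_j)$. Let $q$ be a location visited by $c_k$. For $j\ge2$, let $\bar c_j$ be the sum of the siblings of $c_j$, so that $c_j+\bar c_j=\mu_{c_{j-1}}$. Then $\bar c_j$ is a circulation, possibly zero, with

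$$\operatorname{supp}\bar c_j\subseteq S_{j-1}\qquad\text{and}\qquad\Delta(\bar c_j)\ge-v_j. \tag{2}$$

Put $K=\sum_{j\ge1}|c_j|+\sum_{j\ge2}|\bar c_j|$.

**Lemma 3.** *Let $\lambda\in\mathbb Z^k$ be non-zero, and suppose its first non-zero entry $\lambda_i$ is positive. Then some cycle from $q$ to $q$ has support $S_i$, length at most $K\|\lambda\|$, and effect at least $\sum_j\lambda_jv_j$.*

*Proof.* Consider the circulation

$$w=\sum_{\lambda_j>0}\lambda_j\,c_j+\sum_{\lambda_j<0}|\lambda_j|\,\bar c_j .$$

We have $j\ge i$ in the first sum and $j>i$ in the second, so every term is supported in $S_i$. Since $c_i$ occurs, the support of $w$ is exactly $S_i$. Thus $w$ is connected and visits $q$. Also $|w|\le K\|\lambda\|$, and $\Delta(w)\ge\sum_j\lambda_jv_j$ by (2). Apply Euler's theorem. ∎

Now let $c_1,\dots,c_k$ be a longest path from the root. There are two cases.

### Dependent effects give a non-negative cycle

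Suppose $\sum_j\lambda_jv_j=0$ for some non-zero $\lambda\in\mathbb Z^k$. Replacing $\lambda$ by $-\lambda$ if necessary, we may assume that its first non-zero entry is positive. Lemma 3 gives a cycle with effect $\ge0$. We output its transition counts $w$.

### Independent effects give a ranking function

Otherwise $v_1,\dots,v_k$ are linearly independent cycle effects, so $k\le g\le d$. In particular, every node has been expanded. Let $R(p,x)$ list the values $f_c(p,x)$ over the nodes $c$ that visit $p$, from the root downwards, padded with zeros to length $k$.

Consider a step by a transition $t$. The nodes whose support contains $t$ form a path from the root, ending at a node $c$ on some level $i$. They visit both endpoints of $t$, so they supply the first $i$ entries of $R$ both before and after the step. By Lemma 2, none of these entries increases. No child of $c$ contains $t$, so $\mu_c(t)=0$ and the $i$-th entry strictly decreases. Hence $R$ is an affine ranking function of order $k$.

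**Item 1.** Let $U=\max_t\|u_t\|$, which is positive since $v_1\ne0$. Fix an integer $n\ge1$ and put $B=KUn$. For each digit string $a\in\{0,\dots,n\}^k$, define

$$x(a)=2B\,\mathbf 1+\sum_j a_jv_j .$$

Since $\|v_j\|\le U|c_j|$, we have $B\mathbf 1\le x(a)\le3B\mathbf 1$.

If $a<_{\rm lex}b$, then Lemma 3 with $\lambda=b-a$ gives a cycle at $q$ with effect at least $x(b)-x(a)$. Its length is at most $Kn$, so no prefix of it lowers a counter by more than $B$. Therefore:

> $(*)$ If $a<_{\rm lex}b$ and $x\ge x(a)$, then a non-empty run leads from $(q,x)$ to some $(q,x')$ with $x'\ge x(b)$.

Start at $(q,x(0))=(q,2B\mathbf 1)$ and use $(*)$ to go through all $(n+1)^k$ strings in lexicographic order. The resulting run has at least $(n+1)^k-1\ge n^k$ steps. Hence

$$L(N)\ge\left\lfloor \frac{N}{2KU}\right\rfloor^{k}.$$

**Item 2.** If the counters along a run are $O(N)$, so are the $k$ entries of $R$. Thus $R$ takes $O(N^k)$ values on the run, and it never repeats a value.

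**Item 3.** Let $R'$ be an affine ranking function of order $k'$. Its entries are non-negative on $\mathbb N^d$, so they have non-negative coefficients and are monotone in $x$. By $(*)$, $a<_{\rm lex}b$ implies $R'(q,x(a))>_{\rm lex}R'(q,x(b))$. This gives $(n+1)^k$ distinct vectors in $\mathbb N^{k'}$ with entries $O(n)$. Letting $n\to\infty$ shows $k'\ge k$.

### Running time

The root is obtained by joining the transitions with shortest paths. Each of the at most $d$ expanded levels consists of disjoint sub-VASSs. For each of them we solve (1) over $\mathbb Q$ and clear denominators. System (1) depends only on the support of the node, so bit sizes do not accumulate from level to level. One Gaussian elimination then decides between the two cases and, in the first, finds $\lambda$. The Euler tours need not be written out. This completes the proof of Theorem 1. ∎

## 5. An example

The concurrent system in [1, Fig. 1] has two locations, which we call $q$ and $p$, and four transitions:

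$$q\xrightarrow{(-1,1,0)}p,\qquad p\xrightarrow{(-1,0,1)}q,\qquad q\xrightarrow{(1,-1,0)}q,\qquad p\xrightarrow{(-1,1,0)}p .$$

Let the root $c_1$ use each transition once. For the root, take $\mu$ to be the sum of the two loops, with $r=(2,2,0)$, $z(q)=1$ and $z(p)=0$. Its children are the loop $c_2$ at $q$ and the loop $\bar c_2$ at $p$. Both are leaves, with $f=x_2$ and $f=x_1$ respectively.

The effects $v_1=(-2,1,1)$ and $v_2=(1,-1,0)$ are independent, and the system is conservative, so $L(N)=\Theta(N^2)$. Incrementing the low digit, $\lambda=(0,1)$, takes the loop at $q$ once. A carry, $\lambda=(1,-n)$, tours $c_1$ with $n$ extra turns of the loop at $p$.

## 6. The remaining statements of [1]

This section is not needed for Theorem 1. It shows that the other results of [1] follow as well.

**The original algorithm.** Given a transition set $S$, Algorithm 1 of [1] keeps the transitions that occur in some circulation $\nu$ supported in $S$ with $\Delta(\nu)\ge0$. It reports non-termination if it keeps all of $S$, and otherwise recurses on the components.

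For any solution $(\mu,y)$ of (1), the kept set is exactly $\operatorname{supp}\mu$. Indeed, for such a $\nu$ we have

$$0\le y\cdot A\nu=\sum_t\nu(t)\,(y\cdot A_t),$$

and no term is positive. So $\nu(t)>0$ forces $y\cdot A_t=0$, and hence $\mu(t)\ge1$.

The recursion of that algorithm therefore follows our tree, and on a terminating VASS the order of its output is our $k$. On any path of $g+1$ nodes from the root the effects are dependent, so by Lemma 3 some $S_i$ on the path is kept entirely. Its recursion depth is thus at most $g+1\le d+1$.

**VASSs that are not strongly connected.** Apply Theorem 1 to each strongly connected component that has a transition. If none has a non-negative cycle, number all components so that every transition between components lowers the number. Prefixing this number to the components' ranking functions, and padding with zeros, gives a ranking function for the whole VASS.

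**Exact linear complexity.** The following is [1, Theorem 6]. The argument is essentially the original one.

**Proposition 4.** *For a strongly connected terminating VASS, let*

$$\gamma=\sup\{\,|\rho| : \rho\in\mathbb Q_{\ge0}^T\text{ balanced},\ \Delta(\rho)\ge-\mathbf 1\,\}.$$

*If $\gamma=\infty$, then $L(N)=\Omega(N^2)$. Otherwise $L(N)/N\to\gamma$.*

*Proof.* If $k=1$, then $\mu=0$ at the root, so $y\cdot A_t\le-1$ for all $t$. Every feasible $\rho$ then satisfies $|\rho|\le-y\cdot A\rho=-r\cdot\Delta(\rho)\le r\cdot\mathbf 1$. Thus $\gamma=\infty$ forces $k\ge2$, and item 1 applies.

Now let $\gamma<\infty$. A run that starts with $\|x\|\le N$ has effect at least $-N\mathbf 1$. Closing its walk with fewer than $|Q|$ transitions gives a circulation with effect at least $-(N+U|Q|)\mathbf 1$. Hence $L(N)\le\gamma\,(N+U|Q|)$.

Conversely, take a feasible $\rho$ and a positive integer $h$ with $h\rho$ integral. Euler's theorem applied to $c_1+h\rho$ gives a cycle of length $\ell\ge h|\rho|$ with effect at least $-(h+\|v_1\|)\mathbf 1$. For $N\ge U\ell$, this cycle can be run $\lfloor (N-U\ell)/(h+\|v_1\|)\rfloor$ times from $N\mathbf 1$, because all counters are at least $U\ell$ before each repetition. So

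$$\liminf_{N\to\infty}\frac{L(N)}N\ge\frac{h|\rho|}{h+\|v_1\|}.$$

Let $h\to\infty$ and take the supremum over $\rho$. ∎
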